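\documentclass[12pt]{extarticle}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\om}{\omega_{\mathrm{mat}}}
\newcommand{\cv}{\chi_{\mathrm{vec}}}
\newcommand{\val}{\mathrm{val}^*}
\newcommand{\F}{\mathbb{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sums of squares of eigenvalues and a matrix Motzkin--Straus program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a graph with $m$ edges, the squares of the positive eigenvalues, and likewise those of the negative ones, add up to at least $2m$ divided by the vector chromatic number. We find the smallest homomorphism-monotone parameter that can serve as the denominator: it is the value of the Motzkin--Straus program with positive semidefinite matrices in place of nonnegative numbers. We then prove that this parameter is uncomputable, and that no algorithm can even tell whether it is below an absolute constant or above a prescribed bound.
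\end{abstract}

\bigskip

Write a real symmetric matrix as $W=W^+-W^-$, where $W^+,W^-\succeq0$ and $W^+W^-=0$. With $\langle\cdot,\cdot\rangle$ the trace inner product and $\norm{\cdot}$ the Frobenius norm, put
\[
s^+(W)=\norm{W^+}^2\quad\text{and}\quad s^-(W)=\norm{W^-}^2 .
\]
For a finite simple graph $G$ with $m(G)$ edges, $s^\pm(G)$ refers to the adjacency matrix, so $s^+(G)+s^-(G)=2m(G)$. We ask which graph parameters $f$ satisfy
\begin{equation}\label{eq:bound}
\min\{s^+(G),s^-(G)\}\ \geq\ \frac{2m(G)}{f(G)}\qquad\text{for every graph }G.
\end{equation}

Ando and Lin \cite{AL}, settling a conjecture of Wocjan and Elphick \cite{WE}, proved \eqref{eq:bound} for the chromatic number $\chi$. Guo and Spiro \cite{GS} lowered it to the fractional chromatic number, and Coutinho and Spier \cite{CS} to the vector chromatic number $\cv$, as conjectured in \cite{WEA}. The clique number $\omega$ is too small, since $s^+(C_5)=7-\sqrt5<5$. Later work has bounded $s^\pm$ in terms of the number of vertices \cite{LTZ1,LTZ2}, or has reached $\omega$ by keeping only two eigenvalues (see \cite{CSZ}, and see \cite{ZY} for an account of the recent proof of the Bollob\'as--Nikiforov conjecture by Coutinho, Liu, Spier, Tang and Zhang).

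All the parameters above are \emph{monotone}: $f(H)\leq f(G)$ whenever there is a homomorphism $H\to G$. We determine where this sequence of improvements ends. Sums over $uv\in E(G)$ or $uv\notin E(G)$ will run over ordered pairs, and the latter include the pairs with $u=v$. Define
\begin{equation}\label{eq:program}
\om(G)=\sup\ \frac{\bigl\lVert\sum_{v}\rho_v\bigr\rVert^2}{\sum_{uv\notin E(G)}\langle\rho_u,\rho_v\rangle},
\end{equation}
where the supremum is over all $d\geq1$ and all families $(\rho_v)_{v\in V(G)}$ of real positive semidefinite $d\times d$ matrices, not all zero. For $d=1$ this is the Motzkin--Straus program \cite{MS}, whose value is $\omega(G)$. For every $d$, the matrix $Z$ with entries $\langle\rho_u,\rho_v\rangle$ is nonnegative and positive semidefinite, and \cite[Lemma 2]{CS} states that such matrices satisfy $\sum_{u,v}Z_{uv}\leq\cv(G)\sum_{uv\notin E(G)}Z_{uv}$. Hence
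\begin{equation}\label{eq:sandwich}
\omega(G)\leq\om(G)\leq\cv(G)\leq\chi(G).
\end{equation}

\begin{theorem}\label{thm:exact}
For every graph $G$ with at least one edge,
\[
\sup_{H\to G}\frac{2m(H)}{s^+(H)}=\sup_{H\to G}\frac{2m(H)}{s^-(H)}=\om(G),
\]
where $H$ ranges over simple graphs with at least one edge. Thus $\om$ is monotone and satisfies \eqref{eq:bound}, and $f(G)\geq\om(G)$ for every monotone parameter $f$ that satisfies \eqref{eq:bound}.
\end{theorem}

In particular, $s^+$ and $s^-$ obey the same optimal bound for every target $G$. For $G=K_k$, this says that both halves of the Ando--Lin inequality are asymptotically tight for $k$-colourable graphs.

Optimizing Hoffman's eigenvalue bound over nonnegative edge weights gives exactly $\cv$ \cite{Gal}, the value of a semidefinite program. The optimal bound for sums of squares behaves very differently.

\begin{theorem}\label{thm:undecidable}
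There is an absolute constant $C$ such that, for every integer $k\geq2$, some algorithm turns each Turing machine into a $k$-colourable graph $G$ with
\[
\om(G)=k\ \text{ if the machine halts},\qquad \om(G)\leq C\ \text{ otherwise}.
\]
Consequently, for each fixed $c\geq C$ it is undecidable, given $G$, whether $s^+(H)\leq c\,s^-(H)$ holds for all $H\to G$.
\end{theorem}

The following consequence applies to $\cv$, and to the limit of any computable hierarchy of relaxations that might refine it.

\begin{corollary}\label{cor:nobest}
Let $f$ be a monotone parameter that satisfies \eqref{eq:bound}. Suppose that $f(G)=\inf_j f_j(G)$, where the rational number $f_j(G)$ is computable from $j$ and $G$. Then $f$ takes arbitrarily large values on graphs with $\om(G)\leq C$.
\end{corollary}

For $f=\cv$ we also give explicit examples, with the best possible constant.

\begin{theorem}\label{thm:girth}
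For all $\Delta$ and $\varepsilon>0$ there is $g$ such that $\om(G)\leq2+\varepsilon$ for every graph $G$ with maximum degree at most $\Delta$ and no odd cycle of length less than $g$.
\end{theorem}

The nonbipartite $(p+1)$-regular Ramanujan graphs of \cite{LPS} have arbitrarily large girth, and $\cv>\sqrt p/2$ by Hoffman's bound. So $\om$ can be arbitrarily close to $2$ while $\cv$ is arbitrarily large.

The upper bound in Theorem~\ref{thm:exact} uses the Cauchy--Schwarz argument of \cite{CSZ}. The main step is the converse, which simulates arbitrary real edge weights by unweighted graphs. The matrices $Z$ above form the completely positive semidefinite cone of Laurent and Piovesan \cite{LP}, who studied the analogue of \eqref{eq:program} in which $\langle\rho_u,\rho_v\rangle$ must vanish for distinct nonadjacent vertices. Theorem~\ref{thm:undecidable} rests on $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}, in the form given by Natarajan and Zhang \cite{NZ}. Passing from a game to a graph of compatible answers goes back to \cite{FGLSS}. It was used for entangled strategies in \cite{MRV}, and to prove undecidability for independent set games in \cite{MSSV}. Our reduction also has to rule out solutions of \eqref{eq:program} that are far from orthogonal and whose value is only a large constant. Undecidability of graph inequalities of another kind, between homomorphism densities, is due to Hatami and Norine \cite{HN}.

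\subsubsection*{Simulating weights by unweighted graphs}

We begin with a Gauss sum computation, of the kind used by Wootters and Fields \cite{WF} to construct mutually unbiased bases.

\begin{lemma}\label{lem:gauss}
Let $V$ be a finite set, $p$ an odd prime, $\epsilon\in\{1,-1\}$, and $t\colon V\to\F_p$. Put $w_{uv}=1$ if $t_u=t_v$, and $w_{uv}=\epsilon p$ otherwise. There are sets $S_{uv}\subseteq\F_p^3$, with $S_{vu}=-S_{uv}$ and $|S_{uv}|=w_{uv}^2$, that have the following property. For a fraction $1-1/p$ of the characters $\phi$ of $\F_p^3$, there are complex numbers $\zeta_v$ of modulus $1$ such that
\[
\sum_{z\in S_{uv}}\phi(z)=w_{uv}\,\zeta_u\overline{\zeta_v}\qquad\text{for all }u,v\in V.
\]
\end{lemma}

\begin{proof}
Let $\psi(x)=e^{2\pi ix/p}$. Define a nondegenerate quadratic form $Q$ on $\F_p^2$ as follows. If $\epsilon=1$, let $Q(x)=x_1x_2$. If $\epsilon=-1$, let $Q$ be the norm from $\F_{p^2}$ to $\F_p$, which vanishes only at $0$ and takes each nonzero value $p+1$ times. In both cases,
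\begin{equation}\label{eq:gauss}
\sum_{x\in\F_p^2}\psi(bQ(x))=\epsilon p\qquad\text{for all }b\neq0.
\end{equation}
Set
\[
S_{uv}=\bigl\{(t_u-t_v)\cdot(x,Q(x)) : x\in\F_p^2\bigr\}.
\]
Then $S_{vu}=-S_{uv}$. The set $S_{uv}$ is $\{0\}$ if $t_u=t_v$, and has $p^2$ elements otherwise.

The characters are $\phi(x,y)=\psi(a\cdot x+by)$, with $a\in\F_p^2$ and $b\in\F_p$. We use those with $b\neq0$. Completing the square gives
\[
a\cdot x+bQ(x)=bQ(x-x_0)+\kappa,
\]
where $x_0$ and $\kappa$ depend only on $\phi$. If $c=t_u-t_v\neq0$, then \eqref{eq:gauss} yields
\[
\sum_{z\in S_{uv}}\phi(z)=\psi(c\kappa)\sum_{x}\psi\bigl(cb\,Q(x-x_0)\bigr)=\epsilon p\,\psi(c\kappa).
\]
If $c=0$, the sum is $1$. So $\zeta_v=\psi(\kappa t_v)$ works in both cases.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $W$ be a nonzero real symmetric matrix with zero diagonal, and let $F$ be the graph whose edges are the positions of its nonzero entries. There is a sequence of simple graphs $H_T\to F$ such that
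\[
\lim_{T\to\infty}\frac{s^+(H_T)}{2m(H_T)}=\frac{s^+(W)}{\norm W^2}
\quad\text{and}\quad
\lim_{T\to\infty}\frac{s^-(H_T)}{2m(H_T)}=\frac{s^-(W)}{\norm W^2}.
\]
\end{lemma}

\begin{proof}
Let $V=V(F)$ and let $T$ be large. We apply Lemma~\ref{lem:gauss} once for each (unordered) edge $e$ of $F$, and once for an extra index $0$.

For an edge $e$, let $\epsilon_e$ be the sign of $W_e$, and let $p_e$ be the least prime above $T/|W_e|$. By the prime number theorem, $T/p_e\to|W_e|$. Choose a map $V\to\F_{p_e}$ that identifies the two ends of $e$ and no other pair of vertices. For the index $0$, take a prime $p_0>T$, an injective map $V\to\F_{p_0}$, and the sign $\epsilon_0=\prod_e\epsilon_e$.

With $j$ running over all these indices, let $S^{(j)}_{uv}$ be the resulting sets, and put
\[
\Gamma=\prod_j\F_{p_j}^3,\qquad S_{uv}=\prod_jS^{(j)}_{uv},\qquad P=\prod_jp_j,\qquad\theta=\prod_j\Bigl(1-\frac1{p_j}\Bigr).
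\]
The graph $H_T$ has vertex set $V\times\Gamma$, and $(u,\gamma)$ is adjacent to $(v,\gamma')$ when $uv\in E(F)$ and $\gamma'-\gamma\in S_{uv}$. It is simple and undirected, and the first coordinate is a homomorphism to $F$.

Let $W'$ be the symmetric matrix with entry $\epsilon_e/p_e$ on each edge $e$ and zeros elsewhere, so that $TW'\to W$. The product of all the signs $\epsilon_j$ is $1$. Hence, for an edge $e=uv$, the product of the numbers $w_{uv}$ from the different applications of Lemma~\ref{lem:gauss} is
\[
\prod_{j\neq e}\epsilon_jp_j=PW'_{uv}.
\]
In particular $|S_{uv}|=(PW'_{uv})^2$, and therefore
\[
2m(H_T)=|\Gamma|\,P^2\norm{W'}^2.
\]

The Fourier transform on $\Gamma$ splits the adjacency matrix of $H_T$ into Hermitian $V\times V$ blocks, one for each character $\phi$. The block of $\phi$ has entry $\sum_{z\in S_{uv}}\phi(z)$ for $uv\in E(F)$, and zeros elsewhere. By Lemma~\ref{lem:gauss}, for $\theta|\Gamma|$ of the characters these entries are $PW'_{uv}\zeta_u\overline{\zeta_v}$ with all $|\zeta_v|=1$. Each such block has the same spectrum as $PW'$. Thus, for both signs,
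\[
\frac{s^\pm(H_T)}{2m(H_T)}\geq\theta\,\frac{s^\pm(W')}{\norm{W'}^2}\longrightarrow\frac{s^\pm(W)}{\norm W^2}.
\]
The two fractions on the left add up to $1$, and so do the two limits on the right. The lemma follows.
\end{proof}

\subsubsection*{The optimal parameter}

We use one identity in both directions. Let $X$ be the Gram matrix of vectors $(x_i)_{i\in I}$, let $h\colon I\to V(G)$ be any map, and let $\rho_v=\sum_{h(i)=v}x_ix_i^{\mathsf T}$. Then
\begin{equation}\label{eq:blocks}
\langle\rho_u,\rho_v\rangle=\sum_{h(i)=u}\ \sum_{h(j)=v}X_{ij}^2,
\qquad\text{and so}\qquad\Bigl\lVert\sum_v\rho_v\Bigr\rVert^2=\norm X^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $h\colon H\to G$ be a homomorphism, let $A$ be the adjacency matrix of $H$, and take $X=A^+$. By \eqref{eq:program} and \eqref{eq:blocks}, the pairs $ij$ with $h(i)h(j)\notin E(G)$ contribute at least $\norm X^2/\om(G)$ to $\norm X^2$. The matrix $A$ vanishes on all these pairs, so Cauchy--Schwarz gives
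\[
\norm X^4=\langle A,X\rangle^2\leq2m(H)\Bigl(1-\frac1{\om(G)}\Bigr)\norm X^2.
\]
Since $\norm X^2=2m(H)-s^-(H)$, we get $s^-(H)\geq2m(H)/\om(G)$. Replacing $A$ by $-A$ gives the same bound for $s^+(H)$. Hence both suprema are at most $\om(G)$.

Conversely, $\om(G)\geq2$, so it suffices to consider $d\times d$ matrices $\rho_v$ whose ratio $R$ in \eqref{eq:program} exceeds $1$. Write $\rho_v=\sum_{i=1}^dx_{v,i}x_{v,i}^{\mathsf T}$, and let $X$ be the Gram matrix of all the vectors $x_{v,i}$. Let $W$ agree with $X$ at the positions $((u,i),(v,j))$ with $uv\in E(G)$, and vanish elsewhere. Then $W$ has zero diagonal, and the graph of its nonzero entries has a homomorphism to $G$. By \eqref{eq:blocks},
\[
\langle W,X\rangle=\norm W^2=(1-1/R)\norm X^2>0.
\]
As $X\succeq0$, we have $\langle W,X\rangle\leq\langle W^+,X\rangle\leq\norm{W^+}\norm X$. Therefore $s^+(W)\geq(1-1/R)\norm W^2$, that is,
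\[
s^-(W)=s^+(-W)\leq\norm W^2/R.
\]
Lemma~\ref{lem:lift}, applied to $W$ and to $-W$, shows that both suprema are at least $R$. This proves the two equalities.

They show that $\om$ is monotone, and taking $H=G$ gives \eqref{eq:bound}. Finally, if $f$ is monotone and satisfies \eqref{eq:bound}, then $f(G)\geq f(H)\geq2m(H)/s^+(H)$ for every $H\to G$, so $f(G)\geq\om(G)$.
\end{proof}

\subsubsection*{Graphs from nonlocal games}

Complex Hermitian matrices may be used in \eqref{eq:program}. Indeed, replacing $\rho$ by
$\left(\begin{smallmatrix}\operatorname{Re}\rho&-\operatorname{Im}\rho\\ \operatorname{Im}\rho&\operatorname{Re}\rho\end{smallmatrix}\right)$
preserves positive semidefiniteness and doubles every inner product.

A \emph{game} consists of two disjoint finite sets of questions $\mathcal X$ and $\mathcal Y$, a finite set of answers $\mathcal A$, a probability distribution on $\mathcal X\times\mathcal Y$, and a set $\Lambda_{xy}\subseteq\mathcal A\times\mathcal A$ of losing answers for each $(x,y)\in\mathcal X\times\mathcal Y$. We take $\Lambda_{xy}=\emptyset$ when $(x,y)$ has probability zero. Write $\mathcal Q=\mathcal X\cup\mathcal Y$ and $q=|\mathcal Q|$.

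A \emph{strategy} consists of a complex square matrix $M$ with $\norm M=1$, and matrices $E_{z,a}\succeq0$ of the same size with $\sum_{a\in\mathcal A}E_{z,a}=I$ for each $z\in\mathcal Q$. On the questions $(x,y)$, it loses with probability
\begin{equation}\label{eq:loss}
\ell_{xy}(M)=\sum_{(a,b)\in\Lambda_{xy}}\tr(M^*E_{x,a}ME_{y,b}).
\end{equation}
The value $\val$ is the supremum of the winning probability on random questions, over strategies of all finite sizes. This is the usual entangled value, with the shared state written as a matrix and the second player's measurements transposed.

We use the following result. It is due to Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}, and the bound on the number of questions is due to Natarajan and Zhang \cite{NZ}.

\begin{theorem}[\cite{JNVWY,NZ}]\label{thm:mip}
There are a constant $q_0$ and an algorithm that turns each Turing machine into an explicitly given game with $q\leq q_0$, such that $\val=1$ if the machine halts and $\val\leq1/2$ otherwise.
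\end{theorem}

Fix a game and an integer $k\geq2$. Put $\Lambda_{yx}=\{(b,a):(a,b)\in\Lambda_{xy}\}$, and put $\Lambda_{zz'}=\emptyset$ if $z$ and $z'$ are both in $\mathcal X$ or both in $\mathcal Y$. A \emph{pattern} is a sequence $t=(t_1,\dots,t_k)\in\mathcal Q^k$. Informally, $k$ players play one copy of the game for each pattern, and in the copy $t$ player $i$ is asked $t_i$.

Define a graph $G_k$ as follows. Its vertices are the pairs $(i,\alpha)$, where $1\leq i\leq k$ and $\alpha$ assigns an answer $\alpha_t\in\mathcal A$ to each pattern $t$. The vertices $(i,\alpha)$ and $(j,\beta)$ are adjacent when
\[
i\neq j\quad\text{and}\quad(\alpha_t,\beta_t)\notin\Lambda_{t_it_j}\ \text{ for every pattern }t.
\]
The first coordinate is a proper $k$-colouring of $G_k$.

\begin{lemma}\label{lem:complete}
If $\val=1$, then $\om(G_k)=k$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:sandwich}. Given $\eta>0$, take a strategy that loses with probability at most $\eta$ on every pair of questions. Using a singular value decomposition, and absorbing the two unitaries into the $E_{z,a}$, we may assume $M\succeq0$. Let $R_{z,a}=M^{1/2}E_{z,a}M^{1/2}$, so that $\sum_aR_{z,a}=M$. For any $z,z'\in\mathcal Q$, the numbers $\langle R_{z,a},R_{z',b}\rangle$ form a probability distribution on $\mathcal A\times\mathcal A$. By \eqref{eq:loss}, it gives mass at most $\eta$ to $\Lambda_{zz'}$.

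Set
\[
\rho_{i,\alpha}=\bigotimes_{t\in\mathcal Q^k}R_{t_i,\alpha_t}.
\]
For every $i$, the sum $\sum_\alpha\rho_{i,\alpha}$ is the same tensor power of $M$, which has norm $1$. So the numerator in \eqref{eq:program} is $k^2$, and the pairs of vertices with $i=j$ contribute $k$ to the denominator. For fixed $i\neq j$, the numbers $\langle\rho_{i,\alpha},\rho_{j,\beta}\rangle$ form a product of $q^k$ of the distributions above. By the union bound, the nonadjacent pairs have mass at most $q^k\eta$. Hence
\[
\om(G_k)\geq\frac{k^2}{k+k^2q^k\eta},
\]
and we let $\eta\to0$.
\end{proof}

For the other direction we need the Schatten norm $\norm B_4=(\tr (B^*B)^2)^{1/4}$, H\"older's inequality $\norm{BB'}\leq\norm B_4\norm{B'}_4$, and the known estimate
\begin{equation}\label{eq:sqrt}
\norm{B-B'}_4^4\leq\norm{B^2-B'^2}^2\qquad\text{for }B,B'\succeq0
\end{equation}
(see \cite[Section X.1]{Bha}). To check it, let $e$ be a unit eigenvector of $B-B'$ with eigenvalue $\lambda$. Then $e^*(B^2-B'^2)e=\lambda\,e^*(B+B')e$ has absolute value at least $\lambda^2$. Now square and sum over an orthonormal eigenbasis.

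\begin{lemma}\label{lem:sound}
If $\val<1$, then for every $k$,
\[
\om(G_k)\leq\frac{256\,q^2}{(1-\val)^2}.
\]
\end{lemma}

\begin{proof}
Take matrices $\rho_{i,\alpha}\succeq0$, and put $\sigma_i=\sum_\alpha\rho_{i,\alpha}$ and $\sigma=\sum_i\sigma_i$. Scale them so that $\norm\sigma=1$. Let $D$ be the denominator in \eqref{eq:program}, and let $\delta=q^2D$. We must show that $1-\val\leq16\sqrt\delta$, and we may assume $\delta\leq1$.

The first step is to pool the players who get the same question. For a pattern $t$, define
\[
R_{z,a}=q\sum_{i\,:\,t_i=z}\ \sum_{\alpha\,:\,\alpha_t=a}\rho_{i,\alpha},
\qquad
\tau_z=\sum_aR_{z,a}=q\sum_{i\,:\,t_i=z}\sigma_i .
\]
If $t$ is uniformly random and $z$ is fixed, the variables $q\cdot\mathbf 1[t_i=z]$ are independent, with mean $1$ and variance $q-1$. Vertices with the same first coordinate are nonadjacent, so $\sum_i\norm{\sigma_i}^2\leq D$. Therefore
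\[
\mathbb E\sum_{z\in\mathcal Q}\norm{\tau_z-\sigma}^2=q(q-1)\sum_i\norm{\sigma_i}^2\leq\delta.
\]
Fix a pattern $t$ for which $\norm{\tau_z-\sigma}^2\leq\delta$ for all $z$. For $x\in\mathcal X$ and $y\in\mathcal Y$ we also have
\begin{equation}\label{eq:smallloss}
\sum_{(a,b)\in\Lambda_{xy}}\langle R_{x,a},R_{y,b}\rangle\leq q^2D=\delta,
\end{equation}
because the left side expands as $q^2$ times a sum of terms $\langle\rho_{i,\alpha},\rho_{j,\beta}\rangle$ over nonadjacent pairs, none of them repeated.

The second step is to build a strategy. Let $E_{z,a}=\tau_z^{-1/2}R_{z,a}\tau_z^{-1/2}$, with inverses taken on the range of $\tau_z$, and for each $z$ add the projection onto $\ker\tau_z$ to one of these matrices. Then
\[
E_{z,a}\succeq0,\qquad\sum_aE_{z,a}=I,\qquad\tau_z^{1/2}E_{z,a}\tau_z^{1/2}=R_{z,a}.
\]
We use these matrices together with $M=\sigma$.

Fix $(x,y)$, and regard \eqref{eq:loss} as a quadratic form $\ell_{xy}(N)$ in an arbitrary matrix $N$. Each term is a positive semidefinite form, and the sum of the terms over all $(a,b)\in\mathcal A\times\mathcal A$ is $\norm N^2$. Hence $\sqrt{\ell_{xy}}$ is a seminorm bounded by $\norm\cdot$. For $N=\tau_x^{1/2}\tau_y^{1/2}$, the value $\ell_{xy}(N)$ is the left side of \eqref{eq:smallloss}, so it is at most $\delta$.

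Put $B_z=\tau_z^{1/2}-\sigma^{1/2}$. By \eqref{eq:sqrt} we have $\norm{B_z}_4\leq\delta^{1/4}$, and $\norm{\sigma^{1/2}}_4=1$. H\"older's inequality gives
\[
\norm{N-\sigma}=\norm{B_x\sigma^{1/2}+\sigma^{1/2}B_y+B_xB_y}\leq3\delta^{1/4}.
\]
Thus $\sqrt{\ell_{xy}(\sigma)}\leq\delta^{1/2}+3\delta^{1/4}\leq4\delta^{1/4}$. The strategy loses with probability at most $16\sqrt\delta$ on every pair of questions, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Given a Turing machine, compute the game of Theorem~\ref{thm:mip} and output $G_k$. Lemmas~\ref{lem:complete} and~\ref{lem:sound} give the first assertion, with $C=1024\,q_0^2$.

By Theorem~\ref{thm:exact}, the inequality $s^+(H)\leq c\,s^-(H)$ holds for all $H\to G$ if and only if $\om(G)\leq c+1$. For $c\geq C$ and $k>c+1$, the graph $G_k$ has this property exactly when the machine does not halt.
\end{proof}

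\begin{proof}[Proof of Corollary~\ref{cor:nobest}]
Suppose that some integer $k\geq2$ exceeds $f(G)$ for all $G$ with $\om(G)\leq C$. Let $G$ be the graph that Theorem~\ref{thm:undecidable} assigns to a Turing machine for this $k$. If the machine halts, then $f(G)\geq\om(G)=k$ by Theorem~\ref{thm:exact}. So the machine runs forever if and only if $f_j(G)<k$ for some $j$. This would make the set of nonhalting machines recursively enumerable, which it is not.
\end{proof}

The bound $q\leq q_0$ serves only to make $C$ absolute. Without it, we may still choose $k$ after computing $q$. So \cite{JNVWY} alone shows that, for any increasing computable function $\varphi\colon\mathbb N\to\mathbb N$, no algorithm always returns a number between $\om(G)$ and $\varphi(\lceil\om(G)\rceil)$. We do not know whether $C$ can be taken arbitrarily close to $2$ in Theorem~\ref{thm:undecidable}.

\subsubsection*{Targets without short odd cycles}

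The graphs $H\to G$ may have arbitrarily large degrees, so their spectra cannot be handled by a single polynomial approximation. We truncate separately at each scale.

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Fix $L,\eta>0$. By the Weierstrass theorem there is a polynomial $P$ such that
\[
\Bigl|\frac1{1+z^2}-P(z^2)\Bigr|\leq\eta\qquad\text{for }|z|\leq(\Delta+1)L.
\]
Let $g=2\deg P+4$, let $G$ be as in the statement, and let $H\to G$ have $m$ edges. The homomorphism splits the adjacency matrix $A$ of $H$ into blocks $A_{uv}$, which vanish unless $uv\in E(G)$. List the nonzero singular values of all these blocks as $\mu_1,\mu_2,\dots$, so that $\sum_j\mu_j^2=2m$.

For $y>0$, put $f_y(x)=x^3/(x^2+y^2)$. Since $\int_0^\infty f_y(x)\,dy=\frac\pi2x|x|$, we have
\begin{equation}\label{eq:integral}
s^+(H)-s^-(H)=\frac2\pi\int_0^\infty\tr f_y(A)\,dy.
\end{equation}
Let $B_y$ be the symmetric matrix obtained from $A$ by deleting, from the singular value decomposition of each block, the terms with singular value greater than $Ly$. The rank of $A-B_y$ is at most $r(y)=|\{j:\mu_j>Ly\}|$. By interlacing, the eigenvalue counting functions of $A$ and $B_y$ differ by at most $r(y)$. Both matrices have trace zero, and the function $x-f_y(x)$ has total variation $2y$ on $\mathbb R$. Hence
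\begin{equation}\label{eq:rank}
|\tr f_y(A)-\tr f_y(B_y)|\leq2y\,r(y).
\end{equation}

By Vizing's theorem, $B_y$ is a sum of at most $\Delta+1$ symmetric matrices, each having its nonzero blocks on a matching of $G$. Together, the nonzero singular values of these matrices are the $\mu_j$ with $\mu_j\leq Ly$. The triangle inequality for the operator norm and for the Schatten $3$-norm shows that the eigenvalues of $B_y$ have absolute value at most $(\Delta+1)Ly$, and that
\[
\tr|B_y|^3\leq(\Delta+1)^2\sum_{\mu_j\leq Ly}\mu_j^3 .
\]
The graph $G$ has no closed walk of odd length less than $g$, so $\tr\bigl(B_y^3P(B_y^2/y^2)\bigr)=0$. By the choice of $P$,
\begin{equation}\label{eq:poly}
|\tr f_y(B_y)|\leq\frac{\eta(\Delta+1)^2}{y^2}\sum_{\mu_j\leq Ly}\mu_j^3 .
\end{equation}
Integrating \eqref{eq:rank} and \eqref{eq:poly} over $y$, we obtain from \eqref{eq:integral} that
\[
|s^+(H)-s^-(H)|\leq2m\bigl(L^{-2}+\eta L(\Delta+1)^2\bigr).
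\]
Taking $L$ large and then $\eta$ small makes $\min\{s^+(H),s^-(H)\}\geq2m/(2+\varepsilon)$ for all $H\to G$. Theorem~\ref{thm:exact} completes the proof.
\end{proof}

\end{document}
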